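\documentclass[amsmath,amssymb,pre]{revtex4}
\usepackage{bm}

\renewcommand{\vec}[1]{\bm{#1}}

\begin{document}
\title{Exact Configurational Temperature in Dissipative Particle Dynamics
Using Local Cluster Reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A correction to the conservative step of dissipative particle dynamics is
proved to preserve the canonical distribution exactly, at every timestep
$\Delta t$. In this stationary state, the configurational and kinetic
temperatures of every species, in simple fluids and membranes alike, equal the
thermostat temperature. The step is explicit and Galilean invariant, and needs
one force evaluation. It has no global accept/reject test: clusters of beads
reverse their velocities relative to their own centres of mass, conserving
momentum. For fluids of beads and bead-spring chains at small $\Delta t$, the
clusters are proved to be small, and to contain a fraction $O(\Delta t^3)$ of
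the beads, under a restriction on $\Delta t$ that is only logarithmic in the
system size. The results are analytical; no simulations are reported.
\end{abstract}
\maketitle

\section{Introduction}
Dissipative particle dynamics (DPD) \cite{hk,ew,gw} combines soft conservative
forces with a pairwise thermostat. Its value as a mesoscale method rests on two
properties: the stationary distribution is canonical, and momentum is conserved
locally, in a Galilean invariant way. The usual integration algorithms keep the
second property, but lose the first.

The loss was noticed by den Otter and Clarke \cite{otter}, and its consequences
for bilayers were examined by Jakobsen et al.\ \cite{jakobsen}.
Allen \cite{allen} measured it using the configurational temperature
\begin{equation}
k_\text{B}T_\text{c}=
\frac{\sum_j\bigl\langle|\vec{\nabla}_jU|^2\bigr\rangle}
{\sum_j\bigl\langle\nabla_j^2U\bigr\rangle}\;,
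\label{eqn:tc}
\end{equation}
where $U$ is the potential energy and $j$ runs over any chosen set of beads. At
the customary timestep $\Delta t=0.05$, he found errors of about 10\% for water
and 80--90\% for some lipid tail beads. Better control of the kinetic
temperature $T_\text{k}$ did little to help. He traced the effect to the
conservative step, obtaining $T_\text{c}=T/(1-k\Delta t^2/4m)$ for a harmonic
oscillator, and advised shorter timesteps until a better treatment of the
conservative forces became available.

Later algorithms reduce the error considerably. They include the pairwise
adaptive thermostats of Leimkuhler and Shang \cite{ls15,ls16} and the ABOBA
splitting of Shang \cite{shang}, whose stationary averages are accurate to
second order in $\Delta t$. For Langevin dynamics with smooth potentials, higher
orders can be reached using more elaborate conservative steps \cite{avz}, and
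recent work controls the bias of local averages in large, sparsely interacting
systems \cite{chen}. In all these cases a bias remains.

Three ways of removing it are known. The first is the Metropolis test of
generalized hybrid Monte Carlo \cite{duane,horowitz,bourabee}, adapted to DPD by
Akhmatskaya and Reich \cite{ar}; this is the closest precedent for the present
work. The test is global. Rejections become more frequent as the number of beads
$N$ grows, and each one reverses the motion of the whole system, including any
hydrodynamic flow. The second is to move and test one particle or block at a
time \cite{bv,tong}. The acceptance rate is then independent of $N$, but
momentum is not conserved. The third is to give up timestepping, and replace the
forces by random collisions in continuous time \cite{pdw,mrz}. The processes of
Monmarch\'e et al.\ \cite{mrz} approach Hamiltonian dynamics as the collisions
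become weak and frequent; their expansion shows an extra friction of first order
in the collision strength. Local Metropolis tests have also been applied to the
pair thermostat \cite{stoltz}, but this leaves the conservative error untouched.

This paper gives a timestepping algorithm that is exact, local, momentum
conserving and Galilean invariant at once, and that changes equilibrium time
correlation functions only at order $\Delta t^2$. No earlier algorithm with this
combination of properties has been found. Several ingredients are borrowed.
Giving each interaction its own test is the factorized Metropolis
filter \cite{pdw,michel}, and the auxiliary variables are those of cluster Monte
Carlo \cite{sw,es}. Feng et al.\ \cite{feng} filter simultaneous proposals edge
by edge in spin systems. The requirement that a construction be retraceable from
its end point is familiar from slice sampling \cite{neal}. Transforming
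velocities about a local centre of mass is the basis of multiparticle collision
dynamics \cite{mk}. The new elements are a decomposition of the energy at the
middle of a Verlet step, a rule for growing clusters that makes their reversal
exact, and the bounds on the size of those clusters.

\section{Dynamical Algorithm}
\label{sec:alg}
The bead mass, the cutoff and $k_\text{B}T$ are set to unity. Write $h=\Delta t$
and $\epsilon=h/2$. Vectors without a bead index have $3N$ components, and
$\vec{w}_{ij}=\vec{w}_i-\vec{w}_j$. The Hamiltonian is
\begin{equation*}
\mathcal{H}(\vec{r},\vec{p})=\tfrac12|\vec{p}|^2+U(\vec{r})\;,\qquad
U=\sum_b u_b\;.
\end{equation*}
Each term $u_b$, such as a repulsion, a spring or a bending potential, depends
on a set of beads, also called $b$, and is unchanged when these are translated
together. The forces are $\vec{f}_b=-\vec{\nabla}u_b$ and
$\vec{F}=\sum_b\vec{f}_b$.

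The conservative step alternates with a thermostat. This may be any Galilean
invariant, momentum conserving update that preserves the Maxwell distribution at
fixed positions. The pairwise updates of Lowe \cite{lowe}, Peters \cite{peters}
and Shardlow \cite{shardlow} all qualify, at any friction.

The conservative step begins like position Verlet:
\begin{equation}
\vec{x}=\vec{r}+\epsilon\vec{p}\;,\qquad
\vec{v}=\vec{p}+\epsilon\vec{F}(\vec{x})\;.
\label{eqn:mid}
\end{equation}
From now on, all forces are evaluated at $\vec{x}$. The uncorrected step would
end at $(\vec{r}+h\vec{v},\,2\vec{v}-\vec{p})$. For any set of velocities
$\vec{w}$, define the Taylor remainder of term $b$ about $\vec{x}$,
\begin{equation}
\phi_b(\vec{w})=u_b(\vec{x}+\vec{\eta})-u_b(\vec{x})+\vec{f}_b\cdot\vec{\eta}\;,
\qquad \vec{\eta}=\epsilon^2\vec{F}-\epsilon\vec{w}\;.
\label{eqn:phi}
\end{equation}
At fixed $\vec{x}$, this depends only on the relative velocities within $b$. The
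choices $\vec{w}=\vec{v}$ and $\vec{w}=-\vec{v}$ place $\vec{x}+\vec{\eta}$ at
the start and the end of the uncorrected step, respectively.

An upper bound on $\phi_b$ over a range of velocities is also needed. Let
$\|\vec{w}\|_b=\max_{i,j\in b}|\vec{w}_{ij}|$. For $S\geq0$, let
$\Phi_b(\vec{w},S)$ be any function, possibly taking the value $+\infty$, that
is determined by $\vec{x}$ and satisfies
\begin{subequations}
\label{eqn:Phi}
\begin{align}
\Phi_b(\vec{w},0)&=\phi_b(\vec{w})\;,
\label{eqn:Phia}\\
\Phi_b(\vec{w},S)&\leq\Phi_b(\vec{w}',S')
\quad\text{whenever}\quad\|\vec{w}-\vec{w}'\|_b\leq S'-S\;.
\label{eqn:Phib}
\end{align}
\end{subequations}
Taking $S'=S$ shows that $\Phi_b$ too depends only on relative velocities within
$b$. The smallest such function is the supremum of $\phi_b(\vec{w}')$ over
$\|\vec{w}'-\vec{w}\|_b\leq S$. Closed-form alternatives are given in
Appendix~\ref{app:bounds}.

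The step continues as follows.
\begin{enumerate}
\item Give each term a threshold $e_b=\phi_b(\vec{v})+E_b$, where the $E_b$ are
independent exponential random numbers of unit mean. The thresholds stay fixed
throughout the step.
\item Put each bead in a cluster of its own, and give it a radius $s_i=0$. At
every stage, $\vec{V}_i$ denotes the mean of $\vec{v}$ over the cluster
containing $i$.
\item A term whose beads are not all in one cluster \emph{fails} if
\begin{equation}
A_b\equiv\max\bigl\{\Phi_b(\vec{V},S_b),\,\Phi_b(-\vec{V},S_b)\bigr\}>e_b\;,
\qquad S_b=\sum_{i\in b}s_i\;.
\label{eqn:test}
\end{equation}
Merge, simultaneously, all clusters that are connected by failing terms.
Increase each $s_i$ by the magnitude of the resulting change in $\vec{V}_i$.
Repeat this round of tests until no term fails.
\item Using the final clusters, set
\begin{equation}
\vec{r}_i'=\vec{r}_i+h\vec{V}_i\;,\qquad \vec{p}_i'=2\vec{V}_i-\vec{p}_i\;.
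\label{eqn:update}
\end{equation}
\end{enumerate}
There are at most $N$ rounds, since each but the last reduces the number of
clusters. A bead that remains alone has $\vec{V}_i=\vec{v}_i$, and takes the
ordinary Verlet step. A larger cluster is carried along rigidly, and its
internal momenta are reversed.

In the first round, the test reduces to $E_b<D_b$, where
\begin{equation}
D_b=\phi_b(-\vec{v})-\phi_b(\vec{v})
=u_b(\vec{r}+h\vec{v})-u_b(\vec{r})+h\,\vec{f}_b\cdot\vec{v}
\label{eqn:D}
\end{equation}
is the error in estimating the work done by that term from its midpoint force. A
first-round failure will be called a \emph{veto}. Later rounds need only revisit
terms touching a cluster that has just grown, and $E_b$ need only be drawn when
$A_b>\phi_b(\vec{v})$. The forces are never recalculated.

\section{Models and Parameters}
\label{sec:models}
The system occupies a periodic cuboidal box of volume $\Omega$ and shortest side
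$L\geq4$. Beads repel one another according to the Groot--Warren
potential \cite{gw}
\begin{equation*}
\hat{u}(r)=\tfrac12\alpha_{ij}\,[\max(1-r,0)]^2\;,\qquad
0\leq\alpha_{ij}\leq\alpha\;,
\end{equation*}
evaluated at the minimum image separation. The membrane model of
Refs.~\cite{shillcock,jakobsen,allen} adds springs
$\frac12k_\text{stretch}(r_{ij}-\ell_0)^2$ and bending terms
$k_\text{bend}(1-\hat{\vec{r}}_{ij}\cdot\hat{\vec{r}}_{jk})$. Molecules are kept
whole, so that bond vectors are not folded into the box.

The exactness of the algorithm does not depend on these forms. The estimates of
cluster size will be made for \emph{chain models}, defined as follows. There are
finitely many types of molecule, each a single bead or a linear chain of at most
$\nu$ beads. The repulsions and springs are as above, with $k_\text{stretch}>0$.
Each bending term is a bounded function of two successive bond vectors, with
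bounded derivatives up to third order. The density $N/\Omega$ is at most $\rho$.

DPD water and its mixtures are chain models as they stand; the jump in
$\hat{u}''$ at the cutoff, and the cusp at $r=0$, are allowed for. The membrane
model becomes one if the unit vectors in its bending term are smoothed for bond
lengths below some fixed $a>0$, which may be arbitrarily small. Below, $C$ and
$c$ denote positive constants that may change from line to line. They may depend
on the force field and on $\rho$, but not on $N$, the box, or $h$.

\section{Results}
\noindent\textbf{Result 1 (exactness).}
\emph{Let $U$ be any finite sum of translation invariant terms for which
$e^{-\mathcal{H}}$ is normalizable. For every $h>0$, the step of
Section~\ref{sec:alg} preserves the canonical distribution, and obeys detailed
balance up to momentum reversal. It is Galilean invariant. Every cluster has the
same total momentum and centre of mass at the end of the step as it would have
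after the uncorrected step.}

\medskip
The thermostat also preserves the canonical distribution, so this is a
stationary state of the complete algorithm. Every static average in that state,
including the density and pressure profiles of a bilayer, is independent of the
timestep. In particular, for water and for the unsmoothed membrane model,
\begin{equation}
T_\text{c}=T_\text{k}=T\qquad\text{for every species and every }\Delta t\;.
\label{eqn:main}
\end{equation}
Here $T_\text{c}=T$ is the usual integration by parts in eqn~\eqref{eqn:tc}. It
is legitimate because the force is continuous at the cutoff, and because at
small separations $r$ the forces and Laplacians grow no faster than $r^{-1}$ and
$r^{-2}$. Since the total momentum is conserved, it may be fixed at zero, with
the standard factor $N/(N-1)$ in the definition of $T_\text{k}$.

Exactness would be of little use if the clusters were large or common. The next
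two results concern chain models in the canonical state.

\medskip
\noindent\textbf{Result 2 (vetoes are rare).}
\emph{For $h\leq1$, the mean number of vetoes in one step is at most $CNh^3$.}

\medskip
This controls the effect on the dynamics. Run the corrected and uncorrected
algorithms from the same canonical sample, with the same random numbers in the
thermostat. They coincide until the first veto. By Result~1, the corrected run
is canonical at every step, so Result~2 may be summed over $t/h$ steps:
\begin{equation}
\text{Prob}(\text{the trajectories differ by time }t)\leq CNt\,h^2\;.
\label{eqn:path}
\end{equation}
Thus, for given $N$ and $t$, time correlation functions of bounded observables
change by $O(h^2)$, the order of the Verlet method itself. In a large system,
some veto will occur at almost every step, and the question is how far its
influence spreads.

\medskip
\noindent\textbf{Result 3 (clusters are small).}
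\emph{For the repulsions, let $\Phi_b$ be either the supremum or the bound
\eqref{eqn:Phirep}. Fix $0<\theta<2$, and put $\kappa=1-\theta/2$. There is an
$h_0>0$, independent of $N$ and the box, such that the following holds for
$h\leq h_0$. For each bead $i$ and each $n\geq2$,
\begin{equation}
\text{Prob}(\text{the cluster of $i$ meets at least $n$ molecules})
\leq h^{\kappa(n-1)}+N\exp(-h^{-\theta})\;.
\label{eqn:tail}
\end{equation}
The mean fraction $\chi$ of beads lying in clusters of two or more beads obeys
\begin{equation}
\chi\leq Ch^3+N\exp(-h^{-\theta})\;.
\label{eqn:chi}
\end{equation}
Here $h_0$ and $C$ may also depend on $\theta$.}

\medskip
Hence $\chi=O(h^3)$, uniformly over all systems with
$\ln N\leq\frac12h^{-\theta}$. For comparison, a global test acts on the sum of
all the $D_b$. For smooth potentials, the usual central limit estimate (see
Ref.~\cite{beskos} for independent subsystems) then gives a rejection
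probability of order $N^{1/2}h^3$, until it saturates. All $N$ beads are
reversed on each such occasion.

\section{Analysis and Discussion}
Result~1 is proved in this section, and Results~2 and 3 in
Appendix~\ref{app:size}.

The map $(\vec{r},\vec{p})\mapsto(\vec{x},\vec{v})$ of eqn~\eqref{eqn:mid} is a
product of two shears, and so preserves volume. At $\vec{w}=\vec{v}$,
eqn~\eqref{eqn:phi} has $\vec{\eta}=-\epsilon\vec{p}$, giving
$\sum_b\phi_b(\vec{v})=U(\vec{r})-U(\vec{x})-\epsilon\vec{F}\cdot\vec{p}$.
Expanding $|\vec{v}|^2$ then yields the identity
\begin{equation}
\mathcal{H}(\vec{r},\vec{p})=U^\ddag(\vec{x})+\tfrac12|\vec{v}|^2
+\sum_b\phi_b(\vec{v})\;,\qquad
U^\ddag=U-\tfrac18h^2|\vec{F}|^2\;.
\label{eqn:split}
\end{equation}
For a harmonic oscillator, $U^\ddag$ is the shadow potential used in
Ref.~\cite{allen}. Equation~\eqref{eqn:split}, however, is exact for any
potential.

Given the state, $e_b$ has density $\exp[\phi_b(\vec{v})-e_b]$ on
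$e_b\geq\phi_b(\vec{v})$. If the state is canonical, the joint density of
$\vec{x}$, $\vec{v}$ and the thresholds is therefore proportional to
\begin{equation}
\exp\Bigl[-U^\ddag(\vec{x})-\tfrac12|\vec{v}|^2-\sum_be_b\Bigr]
\quad\text{on the set where $\phi_b(\vec{v})\leq e_b$ for all $b$,}
\label{eqn:joint}
\end{equation}
and is zero elsewhere. Fix $\vec{x}$ and the thresholds, and call $\vec{v}$
\emph{allowed} if it satisfies these inequalities. The essential property of the
growth rule is the following.

\medskip
\noindent\textbf{Lemma.}
\emph{Let $\vec{v}$ be allowed, let $\vec{V}$ be its final cluster velocities,
and put $\vec{v}^*=\vec{v}-2\vec{V}$. Then $\vec{v}^*$ is allowed, and it
generates the same clusters as $\vec{v}$.}

\medskip
\noindent\emph{Proof.}
Let $\mathcal{P}_0,\ldots,\mathcal{P}_K$ be the successive partitions into
clusters generated by $\vec{v}$. Holding this sequence fixed, one can calculate
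the cluster velocities $\vec{V}^k$, the radii $s_i^k$ and the test values
$A_b^k$ at stage $k$ from any velocities $\vec{w}$. For every $\vec{w}$,
\begin{equation*}
\|\vec{V}^{k+1}-\vec{V}^k\|_b\leq\sum_{i\in b}|\vec{V}_i^{k+1}-\vec{V}_i^k|
=S_b^{k+1}-S_b^k\;,
\end{equation*}
so eqns~\eqref{eqn:Phi} give
\begin{equation}
\phi_b(\vec{w})\leq A_b^0(\vec{w})\leq A_b^1(\vec{w})\leq\cdots\leq
A_b^K(\vec{w})\;.
\label{eqn:mono}
\end{equation}
Each cluster at stage $k$ lies inside a final cluster, on which $\vec{V}$ is
constant. Consequently
\begin{equation}
\vec{V}^k(\vec{v}^*)=\vec{V}^k(\vec{v})-2\vec{V}\;,\qquad
s_i^k(\vec{v}^*)=s_i^k(\vec{v})\;.
\label{eqn:shift}
\end{equation}
There are now two kinds of term.

If $b$ lies inside one final cluster, the shift $-2\vec{V}$ does not alter its
relative velocities. Hence $\phi_b(\vec{v}^*)=\phi_b(\vec{v})\leq e_b$, and
$A_b^k(\vec{v}^*)=A_b^k(\vec{v})$ at every stage.

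If $b$ meets several final clusters, it passed the last test, so
$A_b^K(\vec{v})\leq e_b$. Equation~\eqref{eqn:shift} gives
$\vec{V}^K(\vec{v}^*)=-\vec{V}$, and the test \eqref{eqn:test} is even in
$\vec{V}$, so $A_b^K(\vec{v}^*)\leq e_b$ as well. By eqn~\eqref{eqn:mono},
$\phi_b(\vec{v}^*)\leq e_b$, and $b$ fails at no stage, for either $\vec{v}$ or
$\vec{v}^*$.

Thus $\vec{v}^*$ is allowed, and exactly the same terms fail for $\vec{v}$ and
$\vec{v}^*$ at each stage. By induction on $k$, the algorithm started from
$\vec{v}^*$ passes through $\mathcal{P}_0,\ldots,\mathcal{P}_K$ and stops there.
\hfill$\square$

\medskip
Now divide the allowed velocities into finitely many sets, according to their
final partition. On each set, $\vec{v}\mapsto\vec{v}^*$ is a fixed linear map
$I-2\Pi$, where $\Pi$ is the orthogonal projection that averages over clusters.
This map is orthogonal and is its own inverse. By the Lemma, it takes the set
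onto itself. Therefore $\vec{v}\mapsto\vec{v}^*$ is an involution that preserves
the distribution \eqref{eqn:joint}.

Inverting eqn~\eqref{eqn:mid}, the point $(\vec{x},\vec{v}^*)$ corresponds to
\begin{equation*}
\vec{p}^*=\vec{p}-2\vec{V}=-\vec{p}'\;,\qquad
\vec{r}^*=\vec{x}-\epsilon\vec{p}^*=\vec{r}+h\vec{V}=\vec{r}'\;.
\end{equation*}
The states $(\vec{r},\vec{p})$ and $(\vec{r}',-\vec{p}')$ thus have a joint
distribution that is symmetric under their exchange. This is detailed balance up
to momentum reversal. Because $\mathcal{H}$ is even in $\vec{p}$, it follows
that $(\vec{r}',\vec{p}')$ is canonical.

Adding a common velocity to all beads translates $\vec{x}$, and changes neither
the forces nor any relative velocity. The clusters are unaffected, and
eqn~\eqref{eqn:update} is Galilean invariant. Finally, for each cluster
$\mathcal{C}$, the sums of $\vec{V}_i$ and of $\vec{v}_i$ are equal, so
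\begin{equation*}
\sum_{i\in\mathcal{C}}(\vec{r}_i'-\vec{r}_i)=h\sum_{i\in\mathcal{C}}\vec{v}_i\;,
\qquad
\sum_{i\in\mathcal{C}}(\vec{p}_i'-\vec{p}_i)=h\sum_{i\in\mathcal{C}}\vec{F}_i\;,
\end{equation*}
just as in the uncorrected step. This completes the proof of Result~1.

The argument shows what the later rounds are for. Reversing a vetoing pair
changes its motion relative to its neighbours, and might violate their
thresholds. Checking those thresholds once is not enough for the proof, since
the reversed step must rebuild the same cluster. The radii provide a single test
that covers every intermediate stage in both directions. No smoothness of $U$ is
used, so the force cutoff, which has been blamed for part of the timestep
error \cite{hafskjold,allen}, causes no bias.

Some limitations should be noted. Result~1 identifies a stationary distribution.
To equate its averages with time averages along a single run requires
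ergodicity, which is not proved here; for DPD itself, the available proof is
confined to one dimension \cite{sy}. Results~2 and 3 apply at equilibrium, and
do not cover the unsmoothed bending potential. Their constants are crude, and it
has not been shown that $h_0$ is as large as $0.05$. Lastly, a reversal
conserves the linear momentum of a cluster, but not its angular momentum.

\section{Conclusions}
The timestep error in the configurational temperature can be removed entirely,
while keeping the local momentum conservation that motivates DPD. The correction
works with the established pairwise thermostats, and makes the whole canonical
distribution stationary. It therefore removes the differences in $T_\text{c}$
and $T_\text{k}$ between species, and the timestep dependence of bilayer
profiles, without controlling any of them separately.

The warning of Ref.~\cite{allen} still applies in another form. An excessive
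timestep now produces large clusters, which distort the dynamics and slow down
the sampling, and $T_\text{c}$ will give no sign of this. The quantities to
report are the fraction $\chi$ for each species and the distribution of cluster
sizes, both of which are by-products of the step. Simulations will be needed to
establish how small they are at the timesteps commonly used for membranes.

\appendix
\section{Explicit Bounds}
\label{app:bounds}
For a repulsion between $i$ and $j$, write $d=|\vec{x}_{ij}|$ and
$\tau=\hat{\vec{x}}_{ij}\cdot\vec{\eta}_{ij}$, with $\vec{\eta}$ as in
eqn~\eqref{eqn:phi}. Extend $\hat{u}$ to negative arguments by the same formula.
It is then convex and non-increasing, with $\hat{u}''\leq\alpha$. Define
\begin{equation*}
\psi(\tau)=\hat{u}(d+\tau)-\hat{u}(d)-\hat{u}'(d)\,\tau\;.
\end{equation*}
If $|\vec{\eta}_{ij}|\leq L/2-1$, no other periodic image comes within range.
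Since $|\vec{x}_{ij}+\vec{\eta}_{ij}|\geq d+\tau$, it follows that
$\phi_b\leq\psi(\tau)$. Take $\Phi_b(\vec{w},0)=\phi_b(\vec{w})$ and, for $S>0$,
\begin{equation}
\Phi_b(\vec{w},S)=\max\bigl\{\psi(\tau+\epsilon S),\,\psi(\tau-\epsilon S)\bigr\}\;,
\label{eqn:Phirep}
\end{equation}
replacing this by $+\infty$ if $|\vec{\eta}_{ij}|+\epsilon S>L/2-1$. Because
$\psi$ is convex, this is the supremum of a fixed majorant of $\phi_b$ over the
ball of radius $S$ about $\vec{w}$. Equation~\eqref{eqn:Phib} follows.

Two estimates will be needed. First, $\psi(\tau)\leq\frac12\alpha\tau^2$.
Second, the convexity of $\hat{u}$ and the inequality
$|\vec{x}_{ij}+\vec{\eta}_{ij}|\leq d+\tau+|\vec{\eta}_{ij}|^2/2d$ give
$\phi_b\geq-\alpha|\vec{\eta}_{ij}|^2/2d$. Suppose that
$|\vec{\eta}_{ij}|+\epsilon S_b\leq\delta\leq1$ for each of
$\vec{w}=\vec{v},\vec{V},-\vec{V}$. Then
\begin{equation}
A_b-\phi_b(\vec{v})\leq\tfrac12\alpha\delta^2\,(1+1/d)\;,
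\label{eqn:gap}
\end{equation}
and the left side vanishes for $d\geq2$. The same holds if $\Phi_b$ is the
supremum of $\phi_b$ itself.

For bonded terms, let $K_b(s)$ be a non-decreasing function of $s$ that is a
Lipschitz constant for $\phi_b$ on $\|\vec{w}\|_b\leq s$. Put
\begin{equation*}
\Phi_b(\vec{w},S)=\phi_b(\vec{w})+S\,K_b\bigl(\|\vec{w}\|_b+S\bigr)\;,
\end{equation*}
with $0\cdot\infty=0$. To check eqn~\eqref{eqn:Phib}, let
$s'=\|\vec{w}'\|_b+S'$. Then $\|\vec{w}\|_b+S\leq s'$, and
$\phi_b(\vec{w})\leq\phi_b(\vec{w}')+(S'-S)K_b(s')$, which together give the
required inequality.

With $\delta=\epsilon^2\|\vec{F}\|_b+\epsilon s$, and $d$ the shortest bond of
the term at $\vec{x}$, suitable choices are
\begin{equation*}
K_\text{stretch}=\epsilon\,k_\text{stretch}\,\delta\,(1+2\ell_0/d)\;,\qquad
K_\text{bend}=\frac{6\,\epsilon\,k_\text{bend}\,\delta}{(d-\delta)^2}\;.
\end{equation*}
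The second is replaced by $+\infty$ if $\delta\geq d-a$, with $a=0$ for the
unsmoothed potential. The first follows from
\begin{equation}
|\hat{\vec{y}}-\hat{\vec{z}}|\leq2|\vec{y}-\vec{z}|/|\vec{z}|\;.
\label{eqn:unit}
\end{equation}
The second follows because the second derivatives of
$\hat{\vec{y}}\cdot\hat{\vec{z}}$ with respect to $(\vec{y},\vec{y})$ and
$(\vec{y},\vec{z})$ have norms at most $2/|\vec{y}|^2$ and
$1/(|\vec{y}||\vec{z}|)$.

\section{Frequency and Size of Clusters}
\label{app:size}
\subsection{Comparison with an ideal gas of molecules}
Let $\langle\cdots\rangle_0$ denote the ensemble with the intermolecular
repulsions switched off. The molecules are then independent. The position of
each is uniform, and independent of its bond vectors and momenta. The joint
density of the latter is bounded by a constant times a fixed Gaussian. Given the
bond vectors and momenta, each molecule is also uniformly placed at the midpoint
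$\vec{x}$.

The following standard bound for repulsive systems \cite{ruelle} will be used.
If $g\geq0$ depends on $n$ specified molecules, then
\begin{equation}
\langle g\rangle\leq\xi^n\langle g\rangle_0\;,\qquad
\xi=\exp(\pi\alpha\nu\rho/15)\;.
\label{eqn:ruelle}
\end{equation}
To see this, let $Z$ be the ideal average of the intermolecular Boltzmann factor
for a set of molecules. Dropping the repulsions that involve the $n$ molecules
gives $\langle g\rangle\leq\langle g\rangle_0Z_\text{rest}/Z_\text{all}$. The
mean energy of a uniformly placed molecule is at most
$\nu\rho\int\hat{u}\,\text{d}^3r\leq\ln\xi$. By Jensen's inequality, restoring
each molecule therefore multiplies $Z$ by at least $1/\xi$.

For a set $M$ of one or two molecules, let $k_M$ count the other molecules
having a bead within unit distance of a bead of $M$, at $\vec{x}$. In the ideal
ensemble, each does so independently, with probability at most $C/\Omega$. Apply
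eqn~\eqref{eqn:ruelle} to every term of the expansion
$e^{k_M}=\sum_m(e-1)^m\binom{k_M}{m}$. For $g\geq0$ depending only on $M$, this
gives
\begin{equation}
\langle e^{k_M}g\rangle\leq\xi^2\sum_{m\geq0}\frac{(C\xi\rho)^m}{m!}\,
\langle g\rangle_0\leq C\langle g\rangle_0\;.
\label{eqn:contacts}
\end{equation}

Let $G$ be $1+k_M$ plus the sum of all the speeds $|\vec{p}_i|$ and bond lengths
in $M$, at the start of the step. Let $M$ consist of the molecules containing
$i$ and $j$. For $h\leq1$ and any function $q\geq0$,
\begin{equation}
\bigl\langle e^Gq(\vec{x}_{ij})\bigr\rangle\leq\int q\,\text{d}^3x\;\times
\begin{cases}
C/\Omega&\text{for two different molecules,}\\
C&\text{for a single molecule.}
\end{cases}
\label{eqn:pair}
\end{equation}
Both cases follow from eqn~\eqref{eqn:contacts} and the Gaussian bound, which
absorbs the remaining factors in $e^G$. In the first, $\vec{x}_{ij}$ is uniform.
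In the second, it is a sum of bond vectors plus $\epsilon\vec{p}_{ij}$, so its
weighted density is again bounded by a Gaussian. This stays bounded when summed
over periodic images.

\subsection{Proof of Result 2}
Given the state, term $b$ vetoes with probability at most $\min(1,|D_b|)$. Let
$M$ be the molecules that it involves, and suppose $n\leq G<n+1$ for an integer
$n\geq1$. The forces on their beads are at most $Cn$. The two displacements
entering $D_b$ are $\vec{\eta}_-=-\epsilon\vec{p}$ and
$\vec{\eta}_+=\epsilon\vec{p}+2\epsilon^2\vec{F}$. They satisfy
\begin{equation*}
\|\vec{\eta}_\pm\|_b\leq\delta\equiv Chn\;,\qquad
\|\vec{\eta}_++\vec{\eta}_-\|_b\leq Ch^2n\;.
\end{equation*}
Where $u_b$ is smooth, with Hessian $\mathsf{H}$ at $\vec{x}$, Taylor's theorem
gives
\begin{equation}
D_b=\tfrac12(\vec{\eta}_++\vec{\eta}_-)\cdot\mathsf{H}\,
(\vec{\eta}_+-\vec{\eta}_-)
+O\bigl(\delta^3\sup|\nabla^3u_b|\bigr)\;.
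\label{eqn:taylor}
\end{equation}
For a bending term this is at most $Ch^3n^3$. Since $\langle e^G\rangle\leq C$,
its veto probability is at most $Ch^3$.

For a spring or a repulsion, let $d=|\vec{x}_{ij}|$. Only $d\leq Cn$ can
contribute. There are three cases.

(i) If $\delta\geq\frac14$, bound the veto probability by $1\leq(4\delta)^3$.

(ii) Suppose that $\delta<\frac14$, and that either $d\leq2\delta$ or
$|d-1|\leq\delta$. By eqn~\eqref{eqn:unit}, a displacement of at most $\delta$
changes the pair force by at most $C\delta(1+1/d)$. Hence
$|D_b|\leq C\delta^2(1+1/d)$. The integral of this bound over the two regions is
at most $C\delta^3$.

(iii) Otherwise, the potential is smooth within distance $\delta$ of
$\vec{x}_{ij}$. Its second and third derivatives there are bounded by $C(1+1/d)$
and $C/d^2$. Equation~\eqref{eqn:taylor} gives $|D_b|\leq Ch^3n^3(1+d^{-2})$.

In all, the veto probability is bounded by a function $q_n(\vec{x}_{ij})$ whose
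integral is at most $Ch^3n^6$. Its average is at most
$\sum_ne^{-n}\langle e^Gq_n\rangle$. By eqn~\eqref{eqn:pair}, this is at most
$Ch^3/\Omega$ for each of the fewer than $N^2$ intermolecular pairs, and $Ch^3$
for each of the $O(N)$ intramolecular terms. Summing proves Result~2.

\subsection{Proof of Result 3}
Call the state \emph{regular} if all speeds $|\vec{p}_i|$ and bond lengths are
at most $R$, and $k_M\leq R^2$ for every single molecule $M$. By
eqn~\eqref{eqn:contacts} and the Gaussian bound, this fails with probability at
most $CNe^{-cR^2}$, where we may take $c\leq1$. Choose $R^2=2h^{-\theta}/c$ and
$n_0=\lceil R^2\rceil$. Since $\theta<2$, we have $hR\ln R\to0$ as $h\to0$. In a
regular state $|\vec{F}_i|\leq CR^2$, so for small $h$ all $|\vec{v}_i|$ and
$|\vec{V}_i|$ are at most $2R$.

When the cluster of bead $i$ grows from $m$ to $m'$ beads, $\vec{V}_i$ changes
by at most
\begin{equation*}
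4R\,(1-m/m')\leq4R\ln(m'/m)\;.
\end{equation*}
As long as no cluster has more than $\nu n_0$ beads, it follows that
$s_i\leq4R\ln(\nu n_0)$. Equation~\eqref{eqn:gap} then holds with the fixed
value $\delta=ChR\ln R$, which is less than 1 for small $h$.

Call an intermolecular pair \emph{weak} if $d<2$ and
$E_b<\frac12\alpha\delta^2(1+1/d)$. Join two molecules if they share a weak
pair. This graph is defined without reference to the growth of the clusters.

Suppose that the state is regular, and that no component of the graph has more
than $n_0$ molecules. Then every cluster stays inside one component, by
induction on the rounds. Indeed, if this is true before a round, no cluster has
more than $\nu n_0$ beads. By eqn~\eqref{eqn:gap}, any intermolecular pair that
fails in that round is weak. All other terms act within a molecule.

It remains to bound the components. If the component of a given molecule has at
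least $n\geq2$ molecules, it contains a tree on $n$ molecules that includes the
given one. By Cayley's formula, the number of possible trees is at most
$\binom{N-1}{n-1}n^{n-2}\leq(eN)^{n-1}$. Given the state, different edges are
independent. Each is present with probability at most the sum of
$\frac12\alpha\delta^2(1+1/d)$ over its bead pairs with $d<2$.

For each tree, apply eqn~\eqref{eqn:ruelle}, and integrate over the molecular
positions one leaf at a time. Since $1/d$ is integrable, each edge contributes
at most $C\delta^2/\Omega$. The probability of such a component is therefore at
most
\begin{equation*}
(eN)^{n-1}\,\xi^n\,(C\delta^2/\Omega)^{n-1}
\leq\bigl[C\,h^{2-\theta}\ln^2(1/h)\bigr]^{n-1}\leq h^{\kappa(n-1)}
\end{equation*}
for small $h$. The exceptional event, that the state is not regular or that some
component has more than $n_0$ molecules, thus has probability at most
\begin{equation*}
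CNe^{-cR^2}+Nh^{\kappa n_0}\leq N\exp(-h^{-\theta})\;.
\end{equation*}
Outside this event, clusters lie inside components. This proves
eqn~\eqref{eqn:tail}.

Finally, every cluster of two or more beads contains a veto, because the test on
a term cannot change until one of its beads has joined a larger cluster. Choose
a fixed integer $n_1$ with $\kappa n_1\geq3$. Such clusters that meet at most
$n_1$ molecules account for at most $\nu n_1$ beads per veto. By Result~2, they
contribute at most $Ch^3$ to $\chi$. By eqn~\eqref{eqn:tail} with $n=n_1+1$, the
remaining clusters contribute at most $h^3+N\exp(-h^{-\theta})$. This proves
eqn~\eqref{eqn:chi}.

\end{document}
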